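# Derivation of the Thermodynamic Principle and the Equation of Motion for Superfluid Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** An equation of motion for the condensate of Lennard-Jones ⁴He is derived from Schrödinger's equation, with an error bound that holds for every state of bounded energy density. The error is controlled by the square root of the free energy that can be released inside atomic-sized cells. It follows that two coherent chambers in local equilibrium have the same chemical potential at any temperature difference. This gives the fountain pressure and the principle of minimum energy at constant entropy. The non-linear superfluid acceleration equation is obtained for vortex-free flow, and the argument is extended to electron pairs. No weak-coupling, mean-field, or linear-response approximation is made.

## I. INTRODUCTION

In a recent review Attard (2025a) bases the theory of superfluid flow on two statements. The first is a thermodynamic principle: the flow minimizes the energy at constant entropy, so that connected chambers share a chemical potential even when their temperatures differ. The second is an equation of motion in which the gradient of the chemical potential drives the condensate. The principle is inferred there from fountain pressure measurements, and the equation by analogy with Newton's second law. The accompanying molecular theory divides the force on a boson by the occupancy of its momentum state.

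The macroscopic equations go back to Tisza (1938), H. London (1939), and Landau (1941). Their link to the phase of the condensate is due to Josephson (1962) and Anderson (1966). The usual microscopic derivations expand formally about equilibrium or local equilibrium and do not bound the remainder (Hohenberg and Martin 1965, Mabillard and Gaspard 2022). Rigorous non-equilibrium results exist for mean-field superconductors (Lauwers and Verbeure 2003) and for ideal Bose reservoirs (Kanda 2018). Sewell (1997) obtained the Josephson effect from long-range order, gauge covariance, and thermodynamic stability. The conditional derivation of Euler's equations by Nachtergaele and Yau (2003) concerns a normal fluid.

This paper proves one inequality from which both statements follow. For Lennard-Jones atoms at any density, obeying the unmodified Schrödinger equation, the condensate amplitude $\psi$ satisfies

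$$
\frac1V\int d\mathbf x\,\Big|i\hbar\Big(\frac{\partial}{\partial t}+\mathbf v_*\!\cdot\!\nabla\Big)\psi-\mu\psi\Big|\le C\sqrt\alpha . \tag{1.1}
$$

Here $\mathbf v_*$ is the normal fluid velocity, and $\alpha$ is essentially the free energy per unit volume that can be released by local rearrangements. The bound holds however far the state is from equilibrium. To my knowledge it is new, and neither statement has previously been proved for a strongly interacting liquid at non-uniform temperature.

The inequality assumes only a bounded energy density. Its applications to helium assume in addition that $\alpha$ is small and that a condensate is present. I do not prove these two properties for the Lennard-Jones liquid, although §IV B proves both in a lattice model. The constants are not optimized, and no value for the viscosity is obtained.

## II. BOSE-EINSTEIN CONDENSATION OUT OF EQUILIBRIUM

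### A. Lennard-Jones Helium

Lengths are in units of the atomic diameter and energies in units of the well depth. The bosons have mass $m$ and pair potential $u(r)=4(r^{-12}-r^{-6})$, set to zero beyond an arbitrary range $R\ge1$. (The simulations of Attard (2025b) use $R=3.5$.) Note that $u(r)\ge r^{-12}$ for $r\le1/2$. A bounded external potential $w$ may represent gravity or a porous medium.

The vessel has any shape and holds a bounded number of atoms. The Hamiltonian $H$ may include heaters and baths, provided that these act outside the regions under study. The total state $\wp$ has finite energy and obeys Schrödinger's equation.

Let $\Lambda$ be a region of volume $V$ with Lipschitz boundary. Let $\Lambda'$ be the set of points $\mathbf x$ for which the ball of radius $R+1$ about $\mathbf x$ lies in $\Lambda$. The reduced state on the Fock space of $\Lambda$ is $\wp_\Lambda$.

The number $N_\Lambda$, momentum $\mathbf P_\Lambda$, and kinetic energy $\mathcal K_\Lambda$ are integrals over $\Lambda$ of the usual densities. The energy $H_\Lambda$ is $\mathcal K_\Lambda$ plus the external and pair potentials of the atoms in $\Lambda$. These operators, and their commutators, are understood as quadratic forms. The standing assumption is that at all times considered

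$$
Q\equiv V+N_\Lambda+\mathcal K_\Lambda+\sum_{j<k\in\Lambda}|u(q_{jk})|,\qquad \langle Q\rangle\le e_0V. \tag{2.1}
$$

Constants $C$ may depend on $m$, $R$, $e_0$, the length $\delta$ introduced next, and upper bounds for $|w|$, $|\mu|$, and $|\mathbf v_*|$. They do not depend on the volume, the temperature, the geometry, or the state. Constants $C_0$ are also independent of $\delta$.

### B. The Condensate Amplitude

The field operator $\hat a^\dagger(\mathbf x)$ can place one atom on top of another at infinite cost in energy. It therefore has to be dressed.

Fix $0<\delta\le1/8$. Let $\phi\ge0$ be smooth, vanish for $r\ge\delta$, and have unit integral. Let $F_{\mathbf x}$ be the function of the configuration that is 0 when the atom nearest to $\mathbf x$ is within $2\delta$, is 1 when it is beyond $3\delta$, and is linear in that distance in between. Define

$$
b(\mathbf x)=F_{\mathbf x}\int d\mathbf y\,\phi(\mathbf y-\mathbf x)\,\hat a(\mathbf y),\qquad \psi(\mathbf x)=\langle b(\mathbf x)\rangle . \tag{2.2}
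$$

This removes an atom from a small cavity. No factorization of the wavefunction is implied. Two properties of $b$ are needed.

**1. It is bounded and Lipschitz in $\mathbf x$.** Let $Z$ be the ball of radius $3\delta/2$ about $\mathbf x$, and let $\chi(\mathbf q)$ indicate that none of the $N$ atoms $\mathbf q$ lies in $Z$. For any symmetric function $f\ge0$ of $N+1$ positions,

$$
(N+1)\int d\mathbf q\,\chi(\mathbf q)\int_Zd\mathbf y\,f(\mathbf y,\mathbf q)\le\int f, \tag{2.3}
$$

because the $N+1$ events "atom $k$ is the only one in $Z$" are disjoint. Since $F_{\mathbf x}\le\chi$, this and the Cauchy-Schwarz inequality give $\|b\|\le\|\phi\|_2$. For $|\mathbf x-\mathbf x'|\le\delta/2$ the same argument gives

$$
\|b(\mathbf x)-b(\mathbf x')\|\le\big(\|\phi\|_2/\delta+\|\nabla\phi\|_2\big)\,|\mathbf x-\mathbf x'| .
$$

Hence $\psi$ and $\nabla\psi$ are bounded.

**2. It approximates the field operator,**

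$$
\int_{\Lambda'}d\mathbf x\,\big\langle(b-\hat a)^\dagger(b-\hat a)\big\rangle\le C_0\,\delta^2V. \tag{2.4}
$$

There are two errors. Smoothing with $\phi$ contributes at most $\delta^2\int_\Lambda\langle\nabla\hat a^\dagger\cdot\nabla\hat a\rangle=2m\delta^2\langle\mathcal K_\Lambda\rangle/\hbar^2$. The factor $1-F_{\mathbf x}$ vanishes unless the removed atom has a neighbor within $4\delta$. By Jensen's inequality it contributes at most the mean number of such atoms, which is at most $2(4\delta)^{12}\langle\sum|u|\rangle$. Equation (2.1) completes the estimate. Jensen's inequality also gives $\int_{\Lambda'}\langle b^\dagger b\rangle\le\langle N_\Lambda\rangle$.

### C. Local Equilibrium

Choose any $T\ge0$, $\mu$, and $\mathbf v_*$. For a state $\wp'$ of $\Lambda$ with von Neumann entropy $S$, define

$$
G=H_\Lambda-\mu N_\Lambda-\mathbf v_*\!\cdot\mathbf P_\Lambda,\qquad \Omega(\wp')=\langle G\rangle_{\wp'}-TS(\wp'). \tag{2.5}
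$$

Lay down a cubic lattice of spacing $\ell_0=2R+2$. The *cells* are the balls of radius $1/2$ about those lattice points that lie in $\Lambda'$. The *availability* and its density are

$$
\mathcal A=\sup\big[\Omega(\wp_\Lambda)-\Omega(\wp')\big],\qquad \alpha=\frac{\mathcal A+k_{\rm B}T\ln2}{V}. \tag{2.6}
$$

The supremum is over all translations of the lattice, and over all finite-energy states $\wp'$ that coincide with $\wp_\Lambda$ outside the cells. Note that $\alpha$ does not depend on $\delta$. *Local equilibrium* at $T$, $\mu$, and $\mathbf v_*$ means that $\alpha$ is small.

This is a quantitative form of the local thermodynamic stability of Araki and Sewell (1977), which Sewell (1980) used to describe metastable states. It is weaker than the usual hypothesis. The potential is superstable (Ruelle 1970), so $\Omega$ has a minimum, attained by the grand canonical state, and

$$
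0\le\mathcal A\le\mathcal A^{\max}\equiv\Omega(\wp_\Lambda)-\min\Omega . \tag{2.7}
$$

The right side is $k_{\rm B}T$ times the relative entropy with respect to that state. The reason for preferring $\mathcal A$ is that the kinetic energy of a superflow counts toward $\mathcal A^{\max}$, whereas rearrangements confined to the cells leave the flow around them untouched.

## III. SUPERFLUIDITY

The macroscopic results are stated first. They are then derived from the molecular law of motion.

### A. Macroscopic Theory

#### 1. The Fountain Pressure

Let $A$ and $B$ be disjoint regions, one in each chamber, with $\mathbf v_*=\mathbf 0$ and with parameters $T_A,\mu_A$ and $T_B,\mu_B$. Nothing is assumed about the capillary that joins them, the flow in it, or the heating.

Coherence is measured by the one-particle density matrix $\gamma(\mathbf x,\mathbf y)=\langle\hat a^\dagger(\mathbf y)\hat a(\mathbf x)\rangle$ in the norm

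$$
\|\gamma\|=\frac1{V_AV_B}\int_{A'}d\mathbf x\int_{B'}d\mathbf y\,|\gamma(\mathbf x,\mathbf y)| . \tag{3.1}
$$

That this stay positive for large chambers is the criterion of Penrose and Onsager (1956), applied between the chambers.

**Result 1.** *Let a bar denote the average over a time interval of length $\tau$. If $\|\bar\gamma\|\ge g>0$, then*

$$
|\mu_A-\mu_B|\le C_g\Big(\sqrt{\bar\alpha_A}+\sqrt{\bar\alpha_B}+\frac\hbar\tau\Big), \tag{3.2}
$$

*where $C_g$ depends on $g$ but not on the temperatures or the volumes. In a steady state the last term is absent.*

In a steady state the chemical potentials therefore agree to $\mathcal O(V^{-1/2})$ if the availabilities remain bounded as the chambers grow. They agree to $\mathcal O(V^{-1/6})$ if the availabilities scale with the surface area. The temperature difference need not be small.

For congruent regions with $w=0$, the pressure $p(T,\mu)=-\min\Omega/V$ has derivatives $\partial p/\partial T=\sigma$ and $\partial p/\partial\mu=\rho$, the entropy and number densities. Hence

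$$
p_B-p_A=\int_{T_A}^{T_B}dT\,\sigma(T,\mu_A)+\mathcal O(|\mu_A-\mu_B|). \tag{3.3}
$$

This is the formula of H. London (1939), now with a bound on the remainder. Attard (2025a) objects to London's assumption that the superfluid has no energy or entropy. That assumption is not used here.

Attard also rejects the Penrose-Onsager criterion, but Eq. (3.2) is false without a coherence condition. Two sealed chambers in their grand canonical states have $\mathcal A=0$, $\gamma(\mathbf x,\mathbf y)=0$, and arbitrary chemical potentials.

#### 2. Minimum Energy at Constant Entropy

Let $E=\langle H_A\rangle+\langle H_B\rangle$. Consider any other pair of states in which $n$ atoms have moved from $A$ to $B$ and neither entropy has fallen. By Eq. (2.7), $\Omega$ in each chamber can decrease by at most $\mathcal A^{\max}$. Adding the two inequalities gives

$$
E'-E\ge-\mathcal A_A^{\max}-\mathcal A_B^{\max}-(\mu_A-\mu_B)\,n . \tag{3.4}
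$$

If the chambers are steady and coherent, and $\mathcal A^{\max}=o(V)$ in each, then Result 1 makes the right side $o(V)$ for every $n=\mathcal O(V)$. No transfer at constant entropy can lower the energy extensively. This is Attard's principle, obtained without appeal to measurement.

#### 3. Superfluid Acceleration

Let $T$, $\mu$, and $\mathbf v_*$ be fixed continuous functions of $\mathbf x/L$ and $t/L$. Consider a space-time box inside the vessel with sides proportional to $L$. To each point attach the cube of side $\ell$ centered on it, with the parameters evaluated at the center. Let $\alpha(\mathbf x,t)$ be the availability density of that cube. A bar now denotes the average over the box.

**Result 2.** *Suppose that there are no vortices, in the sense that $|\psi|\ge c>0$ in the box. Write $\psi=|\psi|e^{i\theta}$ and $\mathbf v_0=\hbar\nabla\theta/m$. Then for $\ell\ge4(R+1)$ and $\ell/L\to0$,*

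$$
\overline{\Big|\hbar\frac{\partial\theta}{\partial t}+\mu+m\mathbf v_*\!\cdot\mathbf v_0\Big|}\le\frac Cc\Big(\sqrt{\bar\alpha}+o(1)\Big). \tag{3.5}
$$

*The field $\mathbf v_0$ is bounded. If $\bar\alpha\to0$, then each of its weak limits in the scaled variables is irrotational and satisfies*

$$
m\frac{\partial\mathbf v_0}{\partial t}+\nabla\big(\mu+m\mathbf v_*\!\cdot\mathbf v_0\big)=\mathbf 0 \tag{3.6}
$$

*in the sense of distributions.*

A Galilean transformation of $G$ shows that $\mu_0=\mu+m\mathbf v_*\cdot\mathbf v_0-mv_0^2/2$ is the chemical potential in the rest frame of the superfluid. Hence Eq. (3.6) is

$$
m\Big(\frac{\partial}{\partial t}+\mathbf v_0\!\cdot\!\nabla\Big)\mathbf v_0=-\nabla\mu_0 . \tag{3.7}
$$

This is Landau's equation. It is also the velocity form of Attard's equation of motion (Attard 2025c, Eq. (2.19)), with the chemical potential now specified to second order in the velocities. Linearizing at $w=0$ gives Tisza's form, $m\,\partial\mathbf v_0/\partial t=(\sigma\nabla T-\nabla p)/\rho$.

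The other two-fluid equations are conservation laws. The constitutive relations for their fluxes are not derived here.

### B. Molecular Theory

#### 1. The Law of Motion

Since $b(\mathbf x)$ is local, removes one atom, and is covariant under translations, for $\mathbf x\in\Lambda'$ one has

$$
D(\mathbf x)\equiv[b(\mathbf x),G]=[b(\mathbf x),H]+i\hbar\,\mathbf v_*\!\cdot\!\nabla b(\mathbf x)-\mu\,b(\mathbf x). \tag{3.8}
$$

**Result 3.** *For every state that satisfies Eq. (2.1), every choice of $T$, $\mu$, and $\mathbf v_*$, and every operator $O$ that acts outside $\Lambda$ with $\|O\|\le1$,*

$$
\frac1V\int_{\Lambda'}d\mathbf x\,\big|\langle O\,D(\mathbf x)\rangle\big|\le C\sqrt\alpha . \tag{3.9}
$$

Because $i\hbar\,\partial\psi/\partial t=\langle[b,H]\rangle$, the case $O=1$ is Eq. (1.1). The intermolecular forces are retained in full. They combine into $\mu$, and when $\mathcal A$ is of order $k_{\rm B}T$ what is left over is of order $V^{-1/2}$. This takes the place of the reduction of the force by the occupancy in Attard's theory.

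The idea is that a non-zero $\langle D\rangle$ would allow work to be extracted by displacing the condensate. In exact equilibrium this is passivity (Pusz and Woronowicz 1978), and it is related to the variational condition on the condensate amplitude (Ginibre 1968). Here it must be made quantitative for arbitrary states and for a singular potential.

#### 2. The Energy of One Cell

Fix a cell centered at $\mathbf x$. Let $G_{\mathbf x}$ consist of the one-body terms of $G$ for atoms in the cell, together with the pair terms that have at least one member in it. Then $G-G_{\mathbf x}$ acts outside the cell, whereas $b(\mathbf x)$ acts inside it. Define

$$
Q_{\mathbf x}=\mathcal K_{\rm cell}+M,\qquad M=1+n_{\mathbf x}+{\sum}'|u| , \tag{3.10}
$$

where $n_{\mathbf x}$ is the number of atoms within $R+1/2$ of $\mathbf x$, and the sum is over the same pairs. Since $|\mathbf v_*\cdot\mathbf p|\le p^2/2m+mv_*^2/2$, we have $\pm G_{\mathbf x}\le CQ_{\mathbf x}$.

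Write $Q_{\mathbf x}[\Phi]$ for the value of the form on a wavefunction $\Phi$. The key estimate is

$$
Q_{\mathbf x}[b\Phi]+Q_{\mathbf x}[b^\dagger\Phi]\le C\,Q_{\mathbf x}[\Phi]. \tag{3.11}
$$

For the first term,

$$
(b\Phi)(\mathbf q)=\sqrt{N+1}\,F_{\mathbf x}(\mathbf q)\int d\mathbf y\,\phi(\mathbf y-\mathbf x)\,\Phi(\mathbf y,\mathbf q).
$$

The function $M$ does not increase when an atom is removed. Also $F_{\mathbf x}\le\chi$, and $\sum_j|\nabla_jF_{\mathbf x}|^2\le\chi/\delta^2$ almost everywhere, because only the nearest atom contributes. Apply the Cauchy-Schwarz inequality to the $\mathbf y$ integral. Then use Eq. (2.3), once with $f=M|\Phi|^2$ and once with $f=\sum_{j\in\rm cell}|\nabla_j\Phi|^2$. This bounds the first term.

For the second term,

$$
(b^\dagger\Phi)(\mathbf q_1,\ldots,\mathbf q_N)=\frac1{\sqrt N}\sum_k\phi(\mathbf q_k-\mathbf x)\,(F_{\mathbf x}\Phi)(\mathbf q^{(k)}),
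$$

where $\mathbf q^{(k)}$ omits atom $k$. The summands have disjoint supports, since in the $k$th one atom $k$ is the only atom within $2\delta$ of $\mathbf x$. So $Q_{\mathbf x}[b^\dagger\Phi]$ equals the form evaluated on the single product $\phi\cdot F_{\mathbf x}\Phi$.

In this product the new atom contributes at most $C\|\Phi\|^2$ to the kinetic energy. It is at least $\delta$ from every other atom, so it raises $M$ by at most $1+n_{\mathbf x}\sup_{r\ge\delta}|u(r)|\le CM$. The gradients of $F_{\mathbf x}\Phi$ are bounded as before. This proves Eq. (3.11).

The same formulae show that $b$ and $b^\dagger$ act boundedly on wavefunctions of finite total energy, which justifies the commutators and time derivatives used here. In addition, Eq. (3.11) gives $|\langle D(\mathbf x)\rangle|\le C\langle Q_{\mathbf x}\rangle$.

Now let $X=zb^\dagger-z^*b$ with $|z|=1$. By Eq. (3.11), $X$ is bounded in the norm $Q_{\mathbf x}[\,\cdot\,]^{1/2}$, so the Taylor series of the unitary operator $e^{\epsilon X}$ converges in that norm. The first-order change in $G_{\mathbf x}$ is $\epsilon\langle[G_{\mathbf x},X]\rangle$. For $0\le\epsilon\le1$ we therefore have

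$$
\big\langle e^{-\epsilon X}G_{\mathbf x}e^{\epsilon X}\big\rangle\le\langle G_{\mathbf x}\rangle+2\epsilon\,{\rm Re}\big[z^*\langle D(\mathbf x)\rangle\big]+C\epsilon^2\langle Q_{\mathbf x}\rangle . \tag{3.12}
$$

By linearity this holds for mixed states too.

#### 3. Transfer at Constant Entropy

Apply $W=\prod_je^{\epsilon X_j}$, with one factor for each cell $\mathbf x_j$. The balls of radius $R+1/2$ about the $\mathbf x_j$ are disjoint. Hence each $G_{\mathbf x_j}$ is changed only by its own factor, the rest of $G$ is unchanged, and $\sum_jQ_{\mathbf x_j}\le Q$. Choosing each $z_j$ opposite in phase to $\langle D(\mathbf x_j)\rangle$ gives, for any finite-energy state of $\Lambda$,

$$
\langle W^\dagger GW\rangle\le\langle G\rangle-2\epsilon\sum_j|\langle D(\mathbf x_j)\rangle|+C\epsilon^2\langle Q\rangle . \tag{3.13}
$$

For any choice of the $z_j$, the operator $W$ leaves the entropy exactly unchanged. To first order it adds $2\epsilon\sum_j{\rm Re}[z_j^*\psi(\mathbf x_j)]$ atoms. This is the molecular meaning of transfer at constant entropy, and at this order it requires a condensate.

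To include $O$, first take it to be Hermitian. Define states $\wp_\pm$ of $\Lambda$, with probabilities $p_\pm$, by the partial trace

$$
p_\pm\wp_\pm={\rm Tr}_{\rm outside}\big[\wp\,(1\pm O)/2\big]. \tag{3.14}
$$

Then $\wp_\Lambda=p_+\wp_++p_-\wp_-$ and $\langle OD\rangle=p_+\langle D\rangle_+-p_-\langle D\rangle_-$.

Let $W_\pm$ be the unitary operators chosen as above for $\wp_\pm$, and put

$$
\wp'=\sum_\pm p_\pm W_\pm\wp_\pm W_\pm^\dagger .
$$

This coincides with $\wp_\Lambda$ outside the cells, so it is admissible in Eq. (2.6). By concavity of the entropy and the upper bound on the entropy of mixing,

$$
S(\wp')\ge\sum_\pm p_\pm S(\wp_\pm)\ge S(\wp_\Lambda)-k_{\rm B}\ln2 . \tag{3.15}
$$

The last term is the familiar cost of one bit of feedback (Sagawa and Ueda 2008). It follows that $\langle G\rangle_{\wp_\Lambda}-\langle G\rangle_{\wp'}\le\mathcal A+k_{\rm B}T\ln2=\alpha V$. Averaging Eq. (3.13) over the two outcomes now gives

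$$
2\epsilon\sum_j|\langle O\,D(\mathbf x_j)\rangle|\le\alpha V+C\epsilon^2e_0V . \tag{3.16}
$$

For $\alpha\le1$ take $\epsilon=\sqrt\alpha$, or $\epsilon\to0$ if $\alpha=0$. For $\alpha>1$ use instead $|\langle D(\mathbf x_j)\rangle_\pm|\le C\langle Q_{\mathbf x_j}\rangle_\pm$. In either case the sum is at most $CV\sqrt\alpha$.

Integrating over translations of the lattice within a cube of side $\ell_0$ turns the sum into the integral over $\Lambda'$. A general $O$ is split into its Hermitian and anti-Hermitian parts, which costs a factor of two. This proves Result 3.

#### 4. Two Chambers

For $\mathbf x\in A'$ and $\mathbf y\in B'$ define $\Gamma(\mathbf x,\mathbf y)=\langle b^\dagger(\mathbf y)b(\mathbf x)\rangle$. Schrödinger's equation and Eq. (3.8) give exactly

$$
i\hbar\frac{\partial\Gamma}{\partial t}-(\mu_A-\mu_B)\Gamma=\langle b^\dagger(\mathbf y)D_A(\mathbf x)\rangle-\langle D_B^\dagger(\mathbf y)\,b(\mathbf x)\rangle . \tag{3.17}
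$$

Apply Result 3 to the first term in region $A$, with $O=b^\dagger(\mathbf y)/\|\phi\|_2$. Apply it to the complex conjugate of the second term in region $B$, with $O=b^\dagger(\mathbf x)/\|\phi\|_2$. Then

$$
\Big\|i\hbar\frac{\partial\Gamma}{\partial t}-(\mu_A-\mu_B)\Gamma\Big\|\le C\big(\sqrt{\alpha_A}+\sqrt{\alpha_B}\big). \tag{3.18}
$$

This is the Josephson-Anderson relation with a rigorous remainder. It applies also when the total number of atoms is fixed, in which case $\psi=0$.

Average over the interval $\tau$, using $|\Gamma|\le\|\phi\|_2^2$ and the concavity of the square root:

$$
|\mu_A-\mu_B|\,\|\bar\Gamma\|\le C\Big(\sqrt{\bar\alpha_A}+\sqrt{\bar\alpha_B}+\frac\hbar\tau\Big). \tag{3.19}
$$

It remains to remove the dressing. Write

$$
\Gamma-\gamma=\big\langle[b(\mathbf y)-\hat a(\mathbf y)]^\dagger b(\mathbf x)\big\rangle+\big\langle\hat a^\dagger(\mathbf y)[b(\mathbf x)-\hat a(\mathbf x)]\big\rangle .
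$$

The Cauchy-Schwarz inequality with Eqs (2.1) and (2.4) gives $\|\Gamma-\gamma\|\le C_0\delta$. Choose $\delta=\min\{1/8,\,g/2C_0\}$. Then $\|\bar\Gamma\|\ge g/2$, and Eq. (3.19) proves Result 1.

#### 5. The Hydrodynamic Limit

Let $\mathcal D(\mathbf x,t)=i\hbar(\partial_t+\mathbf v_*\cdot\nabla)\psi-\mu\psi$, with the parameters evaluated at $\mathbf x$ and $t$. Replacing them by their values at the center of any cube that contains $\mathbf x$ changes $\mathcal D$ by $o(1)$, because $\psi$ and $\nabla\psi$ are bounded.

Apply Result 3 with $O=1$ to every cube, and integrate over the centers. A point belongs to $\Lambda'$ for a set of centers of volume $(\ell-2R-2)^3\ge\ell^3/8$. The layer of width $\ell$ at the edge of the box contributes $\mathcal O(\ell/L)$, by Eq. (2.1) and $|\langle D\rangle|\le C\langle Q_{\mathbf x}\rangle$. Hence $\overline{|\mathcal D|}\le C\sqrt{\bar\alpha}+o(1)$.

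The function $\psi$ is locally Lipschitz in space and time, and it does not vanish in the box. So $\theta$ is single-valued and locally Lipschitz, $|\mathbf v_0|\le C/c$, and

$$
{\rm Re}\,\frac{\mathcal D}{\psi}=-\Big(\hbar\frac{\partial\theta}{\partial t}+m\mathbf v_*\!\cdot\mathbf v_0+\mu\Big).
$$

This proves Eq. (3.5).

For a smooth vector field $\mathbf f$ of compact support in the box, two integrations by parts give

$$
\int\Big[m\mathbf v_0\!\cdot\frac{\partial\mathbf f}{\partial t}+(\mu+m\mathbf v_*\!\cdot\mathbf v_0)\,\nabla\!\cdot\mathbf f\Big]=-\int{\rm Re}\Big[\frac{\mathcal D}{\psi}\Big]\,\nabla\!\cdot\mathbf f . \tag{3.20}
$$

This identity has the same form in the scaled variables, where its right side tends to zero if $\bar\alpha\to0$. The left side is affine in $\mathbf v_0$ with continuous coefficients, so it passes to weak limits. A weak limit of gradients is irrotational. This completes the proof of Result 2.

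## IV. SUPERCONDUCTIVITY

Attard (2025a) applies the same principle to bosonic electron pairs. The derivation above carries over to lattice models with bounded, finite-range, number-conserving interactions. Long-range Coulomb forces are not covered.

### A. Electron Pairs

Take $\mathbf v_*=\mathbf 0$. Let $b(\mathbf x)$ be any bounded local operator that is even in the fermion fields and removes $\nu$ particles. For an electron pair $\nu=2$. Choose cells that contain its support and are separated by more than twice the range of the interaction.

Equation (3.12) is then immediate with $Q_{\mathbf x}=1$, because $G_{\mathbf x}$ is bounded. Even operators in disjoint regions commute. The arguments of §§III B 3–4 therefore apply with sums in place of integrals and with $[b,N]=\nu b$, giving

$$
\Big\|i\hbar\frac{\partial\Gamma}{\partial t}-\nu(\mu_A-\mu_B)\Gamma\Big\|\le C\big(\sqrt{\alpha_A}+\sqrt{\alpha_B}\big). \tag{4.1}
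$$

Here $\mu$ is the electrochemical potential. Consider a steady state in which two regions are in local equilibrium and share pair long-range order (Yang 1962). The voltage between them vanishes as $\alpha_A,\alpha_B\to0$, whatever the current and the temperature difference. This holds beyond linear response and for any pairing mechanism.

### B. Tightly Bound Pairs

In the following model both coherence and local equilibrium can be proved. Take hard-core bosons ($\nu=1$) with nearest-neighbor hopping on two periodic cubic lattices, each of even side and with $V$ sites. Apply uniform potentials $\mu_A$ and $\mu_B$, so that $G_A$ and $G_B$ are both the half-filled spin-1/2 XY Hamiltonian. Join the lattices by $n_{\rm c}\le V/2$ hopping bonds, and omit the end sites of these bonds from $A'$ and $B'$.

Let $Y=\sum_{\mathbf x}(b_{\mathbf x}+b_{\mathbf x}^\dagger)/2V$ on one lattice. Dyson, Lieb, and Simon (1978) proved that below some positive temperature the Gibbs state $\wp_{\rm eq}$ has $\langle Y^2\rangle_{\rm eq}\ge c_1>0$ for all large $V$. Choose any two such temperatures $T_A,T_B>0$, and start each lattice in the state

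$$
\wp_{\rm eq}^{1/2}(1+Y)\,\wp_{\rm eq}^{1/2}. \tag{4.2}
$$

This is normalized because $\langle Y\rangle_{\rm eq}=0$. It is at most $2\wp_{\rm eq}$, so its relative entropy is at most $\ln2$.

Let $p_k$ be the eigenvalues of $\wp_{\rm eq}$. The inequality $(\sqrt p-\sqrt{p'})^2\le\frac14(p-p')\ln(p/p')$ gives

$$
\langle Y\rangle=\sum_{k,l}|Y_{kl}|^2\sqrt{p_kp_l}\ge\langle Y^2\rangle_{\rm eq}-\frac{\langle[Y,[G,Y]]\rangle_{\rm eq}}{8k_{\rm B}T}\ge c_1-\mathcal O(V^{-1}). \tag{4.3}
$$

By translation invariance, $|\Gamma(0)|\ge c_1^2/2$ at every pair of sites when $V$ is large.

The relative entropy of the total state with respect to the product of the two Gibbs states is

$$
\frac{\langle G_A\rangle}{k_{\rm B}T_A}+\frac{\langle G_B\rangle}{k_{\rm B}T_B}-\frac{S}{k_{\rm B}}+\text{const}.
$$

The total entropy is conserved. Only the joining bonds fail to commute with $G_A$ and $G_B$, so the relative entropy grows at a rate $\mathcal O(n_{\rm c})$. It cannot increase on restriction to one lattice. Equation (2.7) therefore gives $\alpha_A,\alpha_B\le C(1+n_{\rm c}t)/V$, where $C$ now depends on the temperatures. Integrating Eq. (4.1),

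$$
\big\|\Gamma(t)-e^{-i(\mu_A-\mu_B)t/\hbar}\,\Gamma(0)\big\|\le C\,t\,\sqrt{\frac{1+n_{\rm c}t}{V}} . \tag{4.4}
$$

Thus for $n_{\rm c}=o(V)$, on the diverging time scale $t\ll(V/n_{\rm c})^{1/3}$, the coherence between these two strongly interacting liquids is stationary if and only if their chemical potentials are equal, whatever their two temperatures.
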